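\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{re}{Remark}[section]

\begin{document}

\title{Singular Cosphere Bundle Reduction without a Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends singular cosphere bundle reduction at zero momentum from proper group actions to all decompositions of a complete Riemannian manifold into equidistant submanifolds. The quotient is stratified by contact manifolds and, more finely, by cosphere bundles and coisotropic or Legendrian seams, whose frontier relations are completely determined. Its projection to the leaf space is open, has Legendrian fibers in each contact stratum, and satisfies Thom's condition on the principal one exactly when the decomposition is infinitesimally polar.
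\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the structure theorem for singular reduced cosphere bundles needs no group action. It holds for every partition of a complete Riemannian manifold $Q$ into equidistant closed submanifolds, that is, for every manifold submetry. Besides the orbits of proper actions, this class contains all singular Riemannian foliations with closed leaves, among them the inhomogeneous isoparametric and Clifford foliations \cite{fkm,rad}.

For a proper action of $G$ on $Q$, the contact quotient of $S^*Q$ at zero is stratified by contact manifolds. This is due to Willett \cite{wil} and Lerman and Willett \cite{lw}, following Sjamaar and Lerman \cite{sl}. For free actions the quotient is $S^*(Q/G)$ \cite{dor}. Dr\u agulete, Ratiu and Rodr\'iguez-Olmos \cite{drr}, building on \cite{prs}, refined the contact stratification to the \textit{C-L stratification}. Its strata fiber over those of $Q/G$ and are cosphere bundles or coisotropic or Legendrian seams. Later work on the parallel problem for cotangent bundles \cite{rt,tei,ross}, some of it at nonzero momentum, also assumes a group action.

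The closest work without a group is that of Lytchak and Thorbergsson \cite[\S4]{lt}. For a singular Riemannian foliation they identify horizontal vectors whose geodesics have the same projection, decompose the set of horizontal vectors by the generic leaf dimension along the geodesic, and prove that the quotient flow preserves the Liouville measure. Our quotient and our notion of rank are taken from there, with small changes. Mendes and Radeschi \cite{mr} and Kapovitch and Lytchak \cite{kl} developed the geometry of the base of a submetry, including its strata and its geodesic flow.

Our main result, Theorem \ref{main}, constructs the C-L stratification for every equidistant decomposition. We do not assume that the leaves are spanned by smooth vector fields; whether this is automatic is asked in \cite{mr,lwi}. The conclusions also go beyond \cite{drr} for group actions. First, one criterion decides the frontier relation between any two strata, whereas five families of relations are listed there. Second, the fibers of the projection to the leaf space cut every contact stratum into Legendrian submanifolds. Third, Theorem \ref{thom} says exactly how regular this fibration is on the principal contact stratum. For infinitesimally polar decompositions it is a smooth foliation. For all others it violates Thom's condition, however the stratum is subdivided.

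The main difficulty is the frontier condition. For actions one can work in the fixed point set $Q^L$ of an isotropy group and move points with the normalizer $N(L)$. Neither is available here. We construct a substitute for $Q^L/N(L)$ out of the reduced space itself and prove a Hopf--Rinow theorem for it (Theorem \ref{hr}).

Section 2 collects the known facts that we use. Section 3 treats a single stratum of the leaf space. Section 4 gives a linear local model and the contact stratification. The C-L stratification is obtained in Section 5, and Section 6 is devoted to Thom's condition. Section 7 discusses the octonionic Hopf decomposition, whose stratified leaf space is not even locally an orbit space.

\section{Preliminaries}

\subsection{Stratified spaces and contact manifolds}
Submanifolds are smooth and embedded. A \textit{stratification} is a locally finite partition into locally closed subspaces which are manifolds and satisfy the \textit{frontier condition}: a stratum meeting the closure of another is contained in that closure. Strata need not be connected.

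A submanifold $N$ of a contact manifold with contact form $\eta$ is \textit{coisotropic} if $TN\cap\ker\eta$ is coisotropic in $(\ker\eta,d\eta)$. Suppose that $d\theta$ is symplectic and that the vector field $\mathcal E$ with $i_{\mathcal E}d\theta=\theta$ generates an $\RR_+$-action. A hypersurface transverse to $\mathcal E$ is contact, with contact hyperplanes isomorphic to $\ker\theta/\RR\mathcal E$. By linear symplectic reduction, it meets an $\RR_+$-invariant coisotropic (Lagrangian) submanifold in a coisotropic (Legendrian) one. We may therefore work with cotangent bundles and pass to unit covectors at the end.

\subsection{Equidistant decompositions}
Let $Q$ be a connected complete Riemannian manifold. We identify $T^*Q$ with $TQ$, and write $\theta$ for the Liouville form and $\phi_t$ for the geodesic flow.

\begin{de}
An \textit{equidistant decomposition} $\F$ of $Q$ is a partition into closed submanifolds, called \textit{leaves}, such that for any leaves $F,F'$ the distance $d(q,F')$ is independent of $q\in F$. A leaf may have several components of equal dimension, and different leaves may have different dimensions.
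\end{de}

The leaf space $X=Q/\F$ is a metric space with compact closed balls. Write $[q]\in X$ for the leaf of $q$, $\nu_q$ for its normal space at $q$, and $Z=\bigcup_q\nu_q\subset T^*Q$ for the set of \textit{horizontal} covectors. For $\xi,\xi'\in Z$ put
\[
\xi\sim\xi'\iff[\exp t\xi]=[\exp t\xi']\quad\text{for all }t\in\RR .
\]
The equivalence classes, simply called \textit{classes}, are permuted by all nonzero dilations, and the norm is constant on each. The \textit{reduced spaces} are
\[
P=Z/\!\sim,\qquad \C=\{[\xi]\in P:|\xi|=1\},
\]
with the quotient topology. We denote by $k$ their projections to $X$.

We use the following known results; see \cite[\S\S3.2, 3.3, Proposition 14 and Appendix B]{mr} and also \cite{kl}.

\begin{te}\label{known}
Let $F$ be a leaf and $q\in F$.
\begin{itemize}
\item[(i)] $Z$ is invariant under $\phi_t$.
\item[(ii)] If $\xi,\xi'\in Z$ and $[\exp t\xi]=[\exp t\xi']$ for small $t\ge0$, then $\xi\sim\xi'$.
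\item[(iii)] The classes cut out on $V=\nu_q$ an equidistant decomposition $\F_q$, with
\[
d([\xi],[\xi'])=\lim_{t\to0^+}d([\exp t\xi],[\exp t\xi'])/t .
\]
\item[(iv)] Each class in the normal bundle $\nu F$ is a submanifold projecting submersively onto $F$.
\end{itemize}
\end{te}

Statement (iv) says that the leaves near $F$ are transverse to the normal discs of $F$. We call $(V,\F_q)$ the \textit{slice} at $q$. Its leaf space is $k^{-1}([q])$, with a metric independent of $q\in F$. It restricts to an equidistant decomposition of the unit sphere $\Sp(V)$. The next lemma is a form of the homothetic transformation lemma.

\begin{lm}\label{tube}
Let $F$ be the leaf over $x\in X$.
\begin{itemize}
\item[(i)] For small $r$, $\exp$ maps $\{\xi\in\nu F:|\xi|<r\}$ diffeomorphically onto the preimage of $B_r(x)$ and carries classes onto leaves. The constant speed shortest paths from $x$ inside $B_r(x)$ are the curves $[\exp t\xi]$.
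\item[(ii)] If smooth curves $c,c'$ start on $F$ and their initial velocities have normal parts $\xi,\xi'$, then $d([c(t)],[c'(t)])/t\to d([\xi],[\xi'])$ as $t\to0^+$.
\end{itemize}
\end{lm}

\begin{proof}
Fix $q\in F$ and choose $r$ so that the normal segments of length $r$ at $q$ minimize the distance to $F$. Let $\xi'\in\nu F$ be a unit vector. For small $t>0$ the leaf of $\exp t\xi'$ has distance $t$ from $F$, so it contains $\exp t\xi$ for a unit $\xi\in\nu_q$. Hence a segment of length $r-t$ joins $\exp t\xi'$ to the leaf of $\exp r\xi$. That leaf has distance $r$ from $F$, so the resulting path from $F$ is unbroken. Thus all normal segments of length $r$ minimize, which gives the diffeomorphism.

Let $y=\exp t\xi$ with $|\xi|=1$ and $0<t<r$. For $0\le s<r$, the point $\exp s\xi$ is the only one at distance $s$ from $F$ and $|s-t|$ from $y$. Hence $[\exp s\xi]$ is the only point of $X$ at distance $s$ from $x$ and $|s-t|$ from $[y]$. With Theorem \ref{known}(ii), this proves (i).

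For (ii), write $c(t)=\exp t\xi(t)$ with $\xi(t)\to\xi$ in $\nu F$. By Theorem \ref{known}(iv) there are $\eta(t)\sim\xi$ in the fiber of $\xi(t)$ with $\eta(t)\to\xi$. So $d([c(t)],[\exp t\xi])=o(t)$, and Theorem \ref{known}(iii) applies.
\end{proof}

\section{Reduction over a single stratum}

Let $E\subset Z$ consist of the covectors which are the only member of their class in their fiber. A smooth function on an open subset of $Q$ is \textit{basic} if it takes equal values at points of the same leaf.

\begin{lm}\label{split}
Let $F$ be a leaf, $q\in F$, and $V_0=E\cap\nu_q$.
\begin{itemize}
\item[(i)] $a\in E$ if and only if $d([a],[-a])=2|a|$. The class of $a\in V_0$ is a smooth section $\tilde a$ of $\nu F$.
\item[(ii)] $V_0$ is the vector space of differentials at $q$ of basic functions defined near $q$. If $f$ is basic near $F$ and $a=df_q$, then $df|_F=\tilde a$.
\item[(iii)] Split $\nu F=V_0\times\nu'$ by the sections $\tilde a$ and their orthogonal complement $\nu'$. The classes are the products of points of $V_0$ with classes contained in $\nu'$.
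\end{itemize}
\end{lm}

\begin{proof}
If $a\in E$ then $-a\in E$ and the distance is $2|a|$. Conversely, two subsets of a sphere of radius $|a|$ at distance $2|a|$ are points. So $E$ is a union of classes, and (i) follows from Theorem \ref{known}(iv).

The smooth function
\[
f_a(\xi)=\langle\tilde a,\xi\rangle=\tfrac12\big(|a|^2+|\xi|^2-d([a],[\xi])^2\big)
\]
on $\nu F$ is constant on classes. By Lemma \ref{tube} it defines a basic function with differential $\tilde a$ along $F$. Conversely, if $f$ is basic, then $df$ takes equal values on equivalent vectors. The Cauchy--Schwarz inequality then shows that $a=df_q$ lies in $V_0$. Since every class in $\nu F$ meets $\nu_q$, the functions $df$ and $f_a$ agree on $\nu F$. This proves (ii), and shows that $\tilde a$ is linear in $a$.

If $\xi\sim\xi'$, the class of $\xi+\tilde a$ contains some $\eta$ in the fiber of $\xi'$ with $|\eta-\xi'|\le|a|$. As $f_a(\eta)=f_a(\xi')+|a|^2$, we get $\eta=\xi'+\tilde a$. This gives (iii).
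\end{proof}

Put $b([q])=\dim V_0$ and $X^m=b^{-1}(m)$, and let $E^m$ be the part of $E$ over $X^m$. The components of the sets $X^m$ are the \textit{strata of $X$} (compare \cite{kl}). We always write a slice as $V=V_0\oplus W$.

\begin{pr}\label{regular}
\begin{itemize}
\item[(i)] The function $b$ is lower semicontinuous and $X^m$ is a smooth $m$-manifold.
\item[(ii)] $E^m$ is a submanifold of $T^*Q$, and $df\mapsto d(f|_{X^m})$ is a surjective submersion $E^m\to T^*X^m$. Its fibers are the classes and it preserves the Liouville forms.
\item[(iii)] $Z$ is closed in $T^*Q$.
\end{itemize}
\end{pr}

\begin{proof}
Let $b(x)=m$. Identify the tube around the leaf $F$ over $x$ with an open subset of $V_0\times\nu'$, with points $(a,w)$. Translations in $a$ and dilations in $w$ preserve the decomposition, hence $b$, by Lemma \ref{split}(ii). The functions $a$ and $|w|^2$ are basic. Therefore
\begin{equation}\label{jump}
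b=m\ \text{ if }w=0,\qquad b>m\ \text{ if }w\ne0 .
\end{equation}
So $a$ is a chart of $X^m$. These charts are compatible, because each extends to a smooth map on an open subset of $Q$ and its inverse lifts smoothly to $Q$. Over $\{w=0\}$, the set $E^m$ is the vector bundle spanned by the components of $da$. Now (ii) follows from Lemma \ref{split}(ii).

We show by descending induction on $m$ that a limit $z\in T_q^*Q$, $q\in F$, of horizontal covectors $z_i$ is horizontal. Trivialize $\nu'$ near $q$ to get coordinates $(s,a,w)$, where $s$ is a chart of $F$. Write $z_i=(\alpha_i,\beta_i,p_i)$, based at $(s_i,a_i,w_i)$. We need $\alpha=\lim\alpha_i$ to vanish. If $w_i=0$ then $\alpha_i=0$, so assume $w_i\neq0$. Fix a small $\varepsilon>0$ and let $\lambda_i=|w_i|/\varepsilon$. The covectors $(\alpha_i,\beta_i,\lambda_ip_i)$ at $(s_i,a_i,w_i/\lambda_i)$ are horizontal. A subsequence converges to $(\alpha,\beta,0)$ at a point with $w\ne0$, and this limit is horizontal by induction and \eqref{jump}. On the leaf through that point $a$ is constant and $s$ is a submersion. Hence $\alpha=0$.
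\end{proof}

The continuous maps $[\xi]\mapsto[\exp t\xi]$ separate the points of $P$. By (iii), the sets $\{k(z)\in K,\ |z|\le c\}$ with $K$ compact are images of compact subsets of $Z$. So $P$ is Hausdorff, locally compact and locally metrizable, and $k:\C\to X$ is proper.

\section{The decomposition of $Z$}

\subsection{The rank}
Define the \textit{rank} of $\xi\in Z$ by $\rk\xi=\max_tb([\exp t\xi])$. It is lower semicontinuous, constant on classes, and invariant under $\phi_t$ and dilations. Let $Z^m$, $P^m$, $\C^m$ be the subsets of rank $m$, and let $n=\max b$. The components of the sets $P^m$ are the \textit{strata of $P$}.

\begin{lm}\label{rank}
\begin{itemize}
\item[(i)] $b([\exp t\xi])=\rk\xi$ if and only if $\phi_t\xi\in E$. This holds for all $t$ outside a closed discrete set.
\item[(ii)] $X^n$ is open, dense and connected, and $E=Z$ over it.
\end{itemize}
\end{lm}

\begin{proof}
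Apply \eqref{jump} at $[\exp t_0\xi]$. By invariance under nonzero dilations, $b([\exp t\xi])$ is constant on a punctured neighborhood of $t_0$. This constant is at least the value at $t_0$, with equality exactly when $\phi_{t_0}\xi\in E$. It is locally independent of $t_0$, so it equals $\rk\xi$.

The local maxima of $b$ are dense, and $E=Z$ over them by \eqref{jump}. Join two such leaves by a shortest segment. Its velocity lies in $E$ at the ends, and at interior points by Lemma \ref{split}(i). So $b$ is constant along it, which proves (ii).
\end{proof}

\begin{pr}\label{pieces}
$Z^m$ is a submanifold of $T^*Q$, and $P^m$ is a $2m$-manifold such that $Z^m\to P^m$ is a submersion. The form $\theta$ descends to a form $\theta^m$ on $P^m$ with $d\theta^m$ symplectic. The bundle $T^*X^m$, with its Liouville form, is open and dense in $P^m$.
\end{pr}

\begin{proof}
By Lemma \ref{rank}, $E^m=Z^m\cap\{b\ge m\}$ is open and dense in $Z^m$, and its translates $\phi_tE^m$ cover $Z^m$. So $Z^m$ is a submanifold and $P^m$ is covered by the open sets $\phi_t(T^*X^m)$. Their smooth structures agree, since each makes the quotient map a submersion. Finally $\phi_t^*\theta=\theta+t\,dh$, where $h(\xi)=|\xi|^2/2$ is constant on classes. The assertions about $\theta$ thus follow from Proposition \ref{regular}(ii).
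\end{proof}

\subsection{The local model}

\begin{pr}\label{invariance}
Let $(Q',\F')$ be another equidistant decomposition, $O'\subset X'$ an open set, and $U'\subset Q'$ its preimage. Let $\psi:U'\to Q$ be a smooth map, transverse to the leaves, which induces a locally bi-Lipschitz homeomorphism of $O'$ onto an open set $O\subset X$. Then pull-back of covectors induces a homeomorphism between the parts of $P$ and $P'$ over $O$ and $O'$. It preserves $E$, $b$ and the rank, and on each $P^m$ it is a diffeomorphism preserving $\theta^m$.
\end{pr}

\begin{proof}
By transversality, $\psi$ induces linear isomorphisms $T_v:\nu'_v\to\nu_{\psi(v)}$. By Lemma \ref{tube}(ii) and the bi-Lipschitz property, two normal vectors are equivalent if and only if their images are. To pass to covectors, associate to $z\in\nu_q$ the support function
\[
h_z([\xi])=\max\{\langle z,\xi'\rangle:\xi'\in\nu_q,\ \xi'\sim\xi\}
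=\tfrac12\big(|z|^2+|\xi|^2-d([z],[\xi])^2\big)
\]
on $k^{-1}([q])$. It depends only on $[z]$, and it determines $[z]$ as the unique maximum point of $h_z([\xi])-|\xi|^2/2$. Since $h_{T_v^*z}([\xi])=h_z([T_v\xi])$, the maps $T_v^*$ preserve equivalence in both directions. Hence they preserve $E$ and $b$.

As $Z$ is closed, $|T_v^*z|/|z|$ is bounded above and below, locally uniformly in $v$. So $(v,z)\mapsto T_v^*z$ is a homeomorphism $\psi^*Z\to Z'|_{U'}$. Its inverse induces a continuous proper bijection of the reduced spaces, hence a homeomorphism. The rank is preserved because $\rk z$ is the least $m$ with $[z]\in\ov{T^*X^m}$.

Classes project submersively onto leaves, and $\psi$ is transverse to the leaves. Therefore $\psi^*Z^m$ is a manifold and $\psi^*Z^m\to P^m$ is a submersion. Pull-back $\psi^*Z^m\to Z'^m$ is smooth and preserves Liouville forms, so the same holds for the induced bijection on $P^m$. Being symplectic, this bijection is a diffeomorphism.
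\end{proof}

In particular, the reduced structure does not depend on the metric making $\F$ equidistant. Write $Z_V\subset V\times V$ and $P_V$ for the objects associated to a slice, and $[v,p]$ for the class of the covector $p$ at $v$.

\begin{pr}\label{model}
Let $V$ be the slice at $q$ and $x=[q]$. For small $r$, Proposition \ref{invariance} applies to $\exp_q:B_r(0)\to Q$. It identifies $k^{-1}(B_r(x))$ with $\{[v,p]\in P_V:|v|<r\}$, and $[p]\in k^{-1}(x)$ with $[0,p]$.
\end{pr}

\begin{proof}
By Theorem \ref{known}(iv) and Lemma \ref{tube}, the map is transverse to the leaves and induces a Lipschitz bijection. It remains to bound the inverse. Let $s$ be the foot point projection to the leaf of $q$, in a chart centered at $q$. No nonzero combination of the components of $ds_q$ is horizontal, and $Z$ is closed. So near $q$ the restrictions of $ds$ to the leaves have uniformly bounded right inverses.

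Given short $v,v'\in V$, let $y$ be a point of the leaf of $\exp_qv'$ nearest to $\exp_qv$, at distance $\delta$. Then $|s(y)|=O(\delta)$. Lift the segment from $s(y)$ to $0$ to a curve of length $O(\delta)$ in this closed leaf. It ends at a point $\exp_qv''$ with $v''\sim v'$ and $|v-v''|=O(\delta)$.
\end{proof}

We shall also apply Proposition \ref{invariance} to polar coordinates $V\setminus\{0\}\cong\Sp(V)\times\RR$. For $\dim V\ge2$ this gives
\begin{equation}\label{polar}
\{[v,p]\in P_V:v\ne0\}\cong P_{\Sp(V)}\times T^*\RR .
\end{equation}

\begin{lm}\label{linear}
Let $V=V_0\oplus W$ be a slice.
\begin{itemize}
\item[(i)] The action of $GL_2(\RR)$ on $V\times V=V\otimes\RR^2$ preserves $Z_V$, the relation $\sim$, and the rank. Its identity component preserves each stratum of $P_V$.
\item[(ii)] The stratum of $[v,p]$ contains $[v+tp,0]$ and $[0,v+tp]$ for all small $t\ne0$.
\item[(iii)] $P_V=T^*V_0\times P_W$, and ranks add.
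\item[(iv)] $V/\F_q$ and $P_V$ have finitely many strata. Each meets $\{|v|<r\}$ in a nonempty connected set.
\end{itemize}
\end{lm}

\begin{proof}
The set $Z_V$ is preserved by dilations of $v$ and of $p$, and by the geodesic flow $(v+tp,p)$. It is also preserved by $(v,p+tv)$, since the leaves lie in spheres. These maps generate $GL_2(\RR)$. By homogeneity and continuity, $(v,p)\sim(v',p')$ means that $[\alpha v+\beta p]=[\alpha v'+\beta p']$ for all $\alpha,\beta$. Likewise the rank is $\max_{\alpha,\beta}b([\alpha v+\beta p])$. This proves (i). For (ii), flow into a cotangent bundle by Lemma \ref{rank}, shrink the covector to zero, and rotate. Part (iii) follows from Lemma \ref{split}(iii).

Connectedness in (iv) follows by dilating $v$. For finiteness we use induction on $\dim V$, the case $\dim V\le1$ being clear. By Proposition \ref{model} and the induction hypothesis, the compact space $\Sp(V)/\F_q$ has finitely many strata. So does $V/\F_q$, by \eqref{polar}. By (ii), each stratum of $P_V$ contains the zero section over one of them.
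\end{proof}

\begin{te}\label{contact}
The strata of $X$ and of $P$ form stratifications. The nonempty intersections of $\C$ with the strata of $P$ form a stratification of $\C$ by contact manifolds, whose Reeb flow is induced by $\phi_t$. Near a point of $\C^m$, the stratified space $\C$ is the product of $\RR^{2m-1}$ and a cone over a compact stratified space.
\end{te}

\begin{proof}
Local finiteness follows from Proposition \ref{model} and Lemma \ref{linear}(iv). The flow moves any point of $P^m$ into $T^*X^m$. There the local model is $T^*V_0\times P_W$ with $\dim V_0=m$, and $P^m$ is $T^*V_0\times\{[0,0]\}$. Scalar multiplication makes $P_W$ a cone over the compact set $|v|^2+|p|^2=1$, and the vertex lies in the closure of every stratum. So the intersection of one stratum of $P$ with the closure of another is open and closed in the first. This is the frontier condition. The same argument applies to $V_0\times W/\F_q$, hence to $X$. Dividing by the fiber dilations gives the model $S^*V_0\times P_W$ for $\C$.

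These dilations are generated by the Liouville field of $\theta^m$, so $\C^m$ is contact. The generator $R$ of $\phi_t$ satisfies $\theta(R)=2h$ and $i_Rd\theta=-dh$, so it is the Reeb field.
\end{proof}

\section{Topology and contact geometry of $\C$}

\subsection{The seams}

\begin{pr}\label{seams}
Let $Y$ be a $j$-dimensional stratum of $X$ and $x\in Y$. Near any point of $P^m\cap k^{-1}(x)$, the triple $P^m\supset P^m\cap k^{-1}(Y)\supset P^m\cap k^{-1}(x)$ is symplectomorphic to
\[
T^*V_0\times T^*N\ \supset\ T^*V_0\times N\ \supset\ T_0^*V_0\times N,
\qquad N=(W/\F_q)^{m-j}.
\]
On the middle term, $k$ is the projection to $V_0$. Thus $P^m\cap k^{-1}(Y)$ is coisotropic of dimension $m+j$, and the fibers of $k$ in $P^m$ are Lagrangian.
\end{pr}

\begin{proof}
In the local model, $P^m$ is $T^*V_0\times P_W^{m-j}$. The preimage of $Y$ consists of the points with second component $[0,w]$, and the rank of $[0,w]$ is $b([w])$, computed in $W$. The symplectomorphism $[u,w]\mapsto[w,-u]$ of $P_W^{m-j}$ carries these components onto the zero section of the open subset $T^*N$.
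\end{proof}

\subsection{The space of sheets}
A stratum of $P$ may pass over a point of $X$ several times, and these passages must be kept apart. A \textit{sheet} at $x$ is a component of one of the sets $P^m\cap k^{-1}(B_r(x))$, for small $r$. By Proposition \ref{model} and Lemma \ref{linear}(iv), the sheets at $x$ correspond to the strata of $P_V$, independently of $r$. They form a finite set, ordered by $\sigma'\le\sigma$ if $\sigma'\subset\ov\sigma$.

Let $\hX$ be the set of pairs $(x,\sigma)$ with $\sigma$ a sheet at $x$. There are maps
\[
P\xrightarrow{\ \hat k\ }\hX\xrightarrow{\ \varpi\ }X,
\]
where $\hat k(z)$ is $k(z)$ together with the sheet containing $z$. By Lemma \ref{linear}(ii), $\hat k$ is onto. We give $\hX$ the topology with basis $\hat k(c)$, where $c$ runs over the components of the sets $P^m\cap k^{-1}(O)$ with $O$ open. The construction resembles Fox's completion of a spread \cite{fox}. It is local over $X$, so it commutes with the identifications of Section 4, and a factor $T^*\RR^j$ of $P$ gives a factor $\RR^j$ of $\hX$. The \textit{length} of a path in $\hX$ is the length of its projection.

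\begin{lm}\label{sheets}
\begin{itemize}
\item[(i)] The map $\varpi$ is proper, and it is a finite covering over each stratum of $X$. Over a point of $X^m$ there is exactly one sheet of rank $m$.
\item[(ii)] The map $\hat k$ is continuous on each stratum $\tau$ of $P$. The sets $\hX_\tau=\hat k(\tau)$ are the components of $\hX$, and $k(\tau)$ is closed in $X$.
\item[(iii)] The length metric $\hat d$ induces the topology of $\hX_\tau$, and any two points of $\hX_\tau$ are joined by a shortest path. For fixed $\hat x$ and all nearby $\hat y$ we have $\hat d(\hat x,\hat y)=d(\varpi\hat x,\varpi\hat y)$.
\end{itemize}
\end{lm}

\begin{proof}
The set $\varpi^{-1}(B_r(x))$ is a finite disjoint union of open sets $\widehat B_r(x,\sigma)$, one for each sheet. As $r\to0$ these form neighborhood bases. So $\hX$ is Hausdorff, and $\varpi$ is closed with finite fibers, hence proper. The local model $V_0\times\hX_W$ gives the covering property. If $x\in X^m$, then $P^m\cap k^{-1}(B_r(x))=T^*(X^m\cap B_r(x))$ is connected. This proves (i).

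Continuity in (ii) is immediate. The sets $\hX_\tau$ are disjoint, open and connected, and $k(\tau)=\varpi(\hX_\tau)$ is closed by (i).

A point $\hat k[v,p]$ of $\widehat B_r(x,\sigma)$ is joined to $(x,\sigma)$ by $\lambda\mapsto\hat k[\lambda v,p]$, $0<\lambda\le1$. This path has length $|v|=d(x,[\exp_qv])$. On the other hand, a path of length less than $r$ from $(x,\sigma)$ stays in $\widehat B_r(x,\sigma)$. So this set is the $\hat d$-ball of radius $r$. Closed balls are compact by (i), and shortest paths exist by the Arzel\`a--Ascoli theorem.
\end{proof}

Shortest paths in $\hX$ can cross singular strata, and their projections need not be shortest in $X$. The key fact is that they nevertheless follow the geodesic flow.

\begin{te}\label{hr}
Every constant speed shortest path in $\hX$ projects to a curve $[\exp t\xi]$ with $\xi\in Z$.
\end{te}

\begin{proof}
We use induction on $\dim Q$.

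\textit{Step 1. Let $V$ be a slice of $Q$ and $\sigma$ a stratum of $P_V$. Let $\hat u,\hat v\in\hX_\sigma$ lie over unit vectors $u,v$ with $[v]\ne[-u]$. Then they are joined, over the closed unit ball, by a path of length less than $2$.}

Let $m$ be the rank of $\sigma$. The squared norm is basic, so $m\ge1$.

Suppose $m=1$. At a point $w\ne0$ with $b([w])=1$, the fiber of $E$ is $\RR w$. By Lemma \ref{rank}, $\sigma\setminus\{[0,0]\}$ is covered by the closed sets $\{[\alpha w,\beta w]:\alpha,\beta\in\RR\}$ with $|w|=1$ and $b([w])=1$. They are finite in number by Lemma \ref{linear}(iv), and two of them coincide or meet only at $[0,0]$. The surface $\sigma\setminus\{[0,0]\}$ is connected, so it lies in one of them. Thus $[u],[v]\in\{[w],[-w]\}$, which forces $[u]=[v]$. Then $\hat u=\hat v$ by Lemma \ref{sheets}(i).

Suppose $m\ge2$. By Proposition \ref{seams}, the fiber of $\sigma$ over $[0]$ has codimension $m$, so its complement is connected. By \eqref{polar} this complement is $\sigma_1\times T^*\RR$ for one stratum $\sigma_1$ of $P_{\Sp(V)}$, of rank $m-1$. So $\hX_\sigma$ without its vertex is $\hX_{\sigma_1}\times\RR$. By induction, shortest paths in $\hX_{\sigma_1}$ project to images of horizontal great circles.

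We claim that $\hX_{\sigma_1}$ has diameter at most $\pi$. Its points with $b=m-1$ are dense, by Proposition \ref{pieces}. If the claim fails, one of them is therefore the origin of a unit speed shortest path $\hat c$ of length greater than $\pi$. Let $\gamma$ be the corresponding great circle. Along $\hat c$ we have $b\le m-1$, with equality at the origin, so $\dot\gamma$ has rank $m-1$. By Lemmas \ref{rank}(i) and \ref{sheets}(i), $\hat c(t)=\hat k[\dot\gamma(t)]$ outside a discrete set, and hence everywhere. So $\hat c$ runs along a closed curve of length $2\pi$. It cannot then be shortest, and the claim follows.

Let $L\le\pi$ be the length of a shortest path from $\hat u$ to $\hat v$ in $\hX_{\sigma_1}$, with great circle $\gamma$. The equality $L=\pi$ would give $[v]=[-u]$, so $L<\pi$. The chord from $\gamma(0)$ to $\gamma(L)$ avoids $0$. It lifts to a path from $\hat u$ to $\hat v$ in $\hX_{\sigma_1}\times\RR$ of length at most $2\sin(L/2)<2$.

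\textit{Step 2.} Let $\hat c$ be a unit speed shortest path in $\hX$, with projection $c$, and let $\hat c(t_0)=(x,\sigma)$. By Lemma \ref{sheets}(iii), $d(x,c(t_0\pm s))=s$ for small $s\geq0$. By Lemma \ref{tube},
\[
c(t_0-s)=[\exp_qsu],\qquad c(t_0+s)=[\exp_qsv]
\]
for unit vectors $u,v$ in a slice $V$ over $x$. At an endpoint only one of these formulas is needed, so let $t_0$ be interior and suppose $[v]\ne[-u]$.

Work in the local model. The fibers of $\varpi$ are finite. Hence, along a sequence $s\to0$, the points $\hat c(t_0-s)$ and $\hat c(t_0+s)$ are the dilates by $s$ of fixed points $\hat u,\hat v\in\hX_\sigma$. Step 1 joins $\hat u$ and $\hat v$ by a path of length $\ell<2$. Dilate it by $s$ and transfer it to $\hX$. Since $\exp_q$ is $(1+o(1))$-Lipschitz on the ball of radius $s$, the result has length at most $(1+o(1))\ell s<2s$. This contradicts minimality.

Thus $[v]=[-u]$, and $c$ is locally the projection of a horizontal geodesic. By Theorem \ref{known}(ii) it is so globally.
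\end{proof}

\begin{pr}\label{lift}
Let $\hat y_i\to(x,\sigma)$ in $\hX$ and $z\in\ov\sigma\cap k^{-1}(x)$. Then there are $z_i\to z$ in $P$ with $\hat k(z_i)=\hat y_i$.
\end{pr}

\begin{proof}
By Proposition \ref{model} we may assume that $Q=V$ is a slice, $z=[0,p]$, and $\hat y_i=([v_i],\rho_i)\in\hX_\sigma$ with $v_i\to0$. Rotation gives $[p,0]\in\ov\sigma$. Since $k(\sigma)$ is closed, some point of $\hX_\sigma$ lies over $[p]$. Join $\hat y_i$ to it by a shortest path. By Theorem \ref{hr} the projection is $[v_i+t\xi_i]$, $0\le t\le1$, where
\[
\xi_i\in\nu_{v_i},\qquad[v_i+\xi_i]=[p].
\]

Use the local model at $v_i$ to regard $\rho_i$ as a stratum of the reduced space of the slice $\nu_{v_i}$. For small $t>0$ the path stays near $\hat y_i$, so $\rho_i$ has a point over $[t\xi_i]$. After a dilation it contains some $[\xi_i,\eta]$. By Lemma \ref{linear}(ii) it contains $[0,\xi_i+t\eta]$ for small $t\ne0$. Returning to $V$, we find $\xi_i'\in\nu_{v_i}$ with $|\xi_i'-\xi_i|<1/i$ and $\hat k[v_i,\xi_i']=\hat y_i$.

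The distance from $(v_i,\xi_i')$ to the compact class of $(0,p)$ tends to zero. Hence $z_i=[v_i,\xi_i']$ converges to $z$.
\end{proof}

\subsection{The C-L stratification of $\C$}
A \textit{stratum of $\hX$} is a component $A$ of $\varpi^{-1}(Y)$, where $Y$ is a stratum of $X$. Its \textit{rank} is that of its sheets. For $A$ of positive rank put
\[
\C_A=\C\cap\hat k^{-1}(A).
\]
From now on $\F$ has more than one leaf, since otherwise $\C$ is empty.

\begin{te}\label{main}
For every equidistant decomposition, the sets $\C_A$ form a stratification of $\C$ refining the contact stratification. It has the following properties.
\begin{itemize}
\item[(1)] If $A$ has rank $m$ and lies over $Y$, then $\C_A$ is a coisotropic submanifold of $\C^m$ of dimension $m+\dim Y-1$. It is Legendrian exactly when $\dim Y=0$. If $\dim Y=m$, it is the cosphere bundle $S^*Y$ with its canonical contact structure.
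\item[(2)] Every Reeb orbit lies in these cosphere bundles except at a discrete set of times. The stratum $S^*X^n$ is open and dense in $\C$.
\item[(3)] The map $k:\C\to X$ is a proper open surjection. Over each stratum $Y$ it is locally trivial, compatibly with the strata, with fiber $\Sp(V)/\F_q$. Each $\C_A\to Y$ is a smooth fiber bundle with Legendrian fibers. The restriction of $\hat k$ to each contact stratum is open.
\item[(4)] Let $(x,\sigma')$ be any point of $A'$. Then
\[
\C_{A'}\subset\ov{\C_A}\iff(x,\sigma)\in\ov A\ \text{ for some sheet }\sigma\ge\sigma'\text{ at }x.
\]
\end{itemize}
\end{te}

\begin{proof}
The partition is locally finite by Theorem \ref{contact} and Lemma \ref{sheets}(i). As $\hat k$ is continuous on $P^m$, the set $\C_A$ is open and closed in $\C^m\cap k^{-1}(Y)$. It maps onto $A$, because the fibers of $\hat k$ over $A$ are nonempty dilation invariant $m$-manifolds. So (1) follows from Propositions \ref{pieces} and \ref{seams}.

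In the local model, $k^{-1}(Y)\subset P$ is an open part of $V_0\times V/\F_q$, and the sheet of a point depends only on its second component. This gives the trivializations in (3). To see that $k$ is open, take $[0,p]$ and $v_i\to0$ in the model. Let $v_i+\xi_i$ be a point of the leaf of $p$ nearest to $v_i$. Then $\xi_i\in\nu_{v_i}$ and $[v_i,\xi_i]\to[0,p]$. Normalizing the covectors proves openness on $\C$. In the same way, Proposition \ref{lift} with $z\in\sigma$ proves the assertion about $\hat k$. Now (2) follows from Lemma \ref{rank}.

Let $z\in\C$ and $\hat k(z)=(x,\sigma')$. If $z$ is a limit of points $z_i\in\C_A$, a subsequence lies in one sheet $\sigma$ at $x$. Then $\hat k(z_i)\to(x,\sigma)$, and $\sigma'\le\sigma$ by Theorem \ref{contact} applied to $P_V$. Conversely, if $\sigma'\le\sigma$ and $(x,\sigma)\in\ov A$, Proposition \ref{lift} gives $z\in\ov{\C_A}$. So the condition on the right of (4) is equivalent to $z\in\ov{\C_A}$.

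It remains to show that this condition is locally constant along the connected set $A'$. Take a product neighborhood in the model $V_0\times\hX_W$, with first factor a ball $B$. Each set $B\times\{\hat w\}$ is connected and lies over one stratum of $X$. So $A$, and hence $\ov A$, is locally a union of such sets. The ordered set of sheets is constant along $B\times\{[0]\}$. This proves (4) and the frontier condition.
\end{proof}

\begin{re}\label{group}
Let $G$ act properly on $Q$, and choose a complete invariant metric \cite{kan}. Then $Z$ is the zero level of the momentum map and, by Lemma \ref{tube}, the classes are the orbits. So $\C$ is the contact quotient of \cite{drr}. Here $V_0=V^{G_q}$, and covectors in $E$ have the isotropy of their base point. Since $\phi_t$ preserves isotropy, the strata of $X$ and $P$ are the components of the orbit type strata. Each piece $CC_{(L)}$ or $CS_{(H)\succ(L)}$ of \cite{drr} is therefore a union of strata $\C_A$ which are open and closed in it. The two partitions have the same germs, so Theorem \ref{main} recovers the stratification of \cite{drr}.

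The sheets at $[q]$ correspond to the $K$-conjugacy classes of isotropy groups $L$ of $K=G_q$ in $V$. Indeed, by Lemma \ref{linear}(ii) it suffices to connect $[v,0]$ to $[v',0]$ within type $(L)$ when $K_v=K_{v'}=L$. Move $v'$ by $N_K(L)$ as close to $v$ as possible. The $L$-invariant functional $\zeta\mapsto\langle v',\zeta v\rangle$ on $\mathfrak k$ then vanishes on $\mathfrak k^L$, hence everywhere. So $(v,v')\in Z_V$, and scaling and rotation give the required path.

The points with isotropy $L$ are dense in $V^L$, so (4) takes the following form. \textit{A point $[z]$ with $z\in\nu_q$ lies in the closure of $CS_{(H)\succ(L)}$ if and only if the slice at $q$ has isotropy groups $L_1\subset H_1$, conjugate in $G$ to $L$ and $H$, with $L_1\subset G_z$.} For $CC_{(L)}$ take $H=L$.
\end{re}

\section{Decompositions with a regular Legendrian fibration}

A slice $V$ is \textit{polar} if it has a \textit{section}, that is, an $n$-dimensional linear subspace meeting all leaves, always orthogonally. We call $\F$ \textit{infinitesimally polar} if all its slices are polar. For group actions and singular Riemannian foliations this means that $X$ is a Riemannian orbifold \cite[Theorems 1.1 and 1.4]{lt}.

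Consider a locally finite partition of $\C^n$ into submanifolds, each mapped by $k$ with constant rank into a stratum of $X$. It satisfies \textit{Thom's condition} if, whenever points $z_i$ of a piece $B'$ converge to a point $z$ of a piece $B$, every limit of $\ker T_{z_i}(k|_{B'})$ contains $\ker T_z(k|_B)$.

\begin{te}\label{thom}
The following are equivalent.
\begin{itemize}
\item[(i)] $\F$ is infinitesimally polar.
\item[(ii)] The fibers of $k$ form a smooth Legendrian foliation of $\C^n$.
\item[(iii)] The C-L strata contained in $\C^n$ satisfy Thom's condition.
\item[(iv)] Some partition of $\C^n$ as above satisfies Thom's condition.
\end{itemize}
\end{te}

Let $\LL_z$ be the tangent space at $z\in P^n$ to the fiber of $k$ in $P^n$. We use the same symbol for the Legendrian planes on $\C^n$. By dilation invariance, continuity and smoothness mean the same for both. Part (a) below uses a section in the familiar way (see \cite{co} for actions). The eigenvector argument in (b) follows Di Scala and Olmos \cite{do}.

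\begin{lm}\label{pol}
Let $V$ be a slice.
\begin{itemize}
\item[(a)] If $V$ is polar, then $\LL$ is smooth on $P_V^n$.
\item[(b)] If $\LL$ is continuous at one point $[0,p]\in P_V^n$, then $V$ is polar.
\end{itemize}
\end{lm}

\begin{proof}
(a) A section $\mathfrak a$ satisfies $\mathfrak a\times\mathfrak a\subset Z_V$, and $\nu_v=\mathfrak a$ at its points with $b=n$. The image of $\mathfrak a\times\mathfrak a$ in $P_V$ contains $T^*(V/\F_q)^n$ and is flow invariant, so it contains $P_V^n$. Over $P_V^n$ the map is symplectic between manifolds of equal dimension, hence a local diffeomorphism. It carries the vertical distribution of $T^*\mathfrak a$ to $\LL$.

(b) We have $b([p])=n$. Rotation identifies $\{[v,p']:b([p'])=n\}$ with $T^*(V/\F_q)^n$. Let $\LL'$ be the vertical distribution of this bundle. At $[0,p]$ the plane $\LL$ is tangent to the zero section, so $\LL\cap\LL'=0$ there. By continuity this holds at $[v,p]$ for small $v\in\nu_p$. Dilation of $v$ preserves both distributions, so it holds for all $v\in\nu_p$.

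Let $F$ be the leaf of $p$, with shape operators $A_v$ for $v\in\nu_p$, and suppose $A_ve=0$. Then $(0,e)$ is tangent at $(v,p)$ to
\[
\{(v',p'):p'\in F,\ v'\in\nu_{p'}\}\subset Z_V^n ,
\]
so its image in $TP_V^n$ lies in $\LL'$. The description of the fibers in Proposition \ref{seams} shows that $\xi\mapsto[v,\xi]$ is a submersion from an open subset of $\nu_v$ onto the fiber of $k$ in $P_V^n$. So $\LL$ consists of images of vectors $(0,\dot p)$. These are symplectically orthogonal to $(0,e)$, and $\LL$ is Lagrangian. Hence the image of $(0,e)$ lies in $\LL\cap\LL'=0$, and $(0,e)$ is tangent to the class of $(v,p)$. For each $\lambda$, the map $(v',p')\mapsto v'-\lambda p'$ sends this class into one leaf. Thus $e$ is tangent to the leaf through $v-\lambda p$ whenever $\lambda\ne0$.

Take $\xi\in\nu_p$ with $A_\xi$ invertible, and let $A_\xi e=\lambda e$. Since $A_p=-\mathrm{id}$, the previous paragraph applies to $v=\xi+\lambda p$, so $e$ is tangent to the leaf through $\xi$. The eigenvectors span $T_pF$, whence $\nu_\xi\subset\nu_p$. Equality holds, since $\dim\nu_\xi\ge n$ by the closedness of $Z_V$ and Lemma \ref{rank}(ii). Such $\xi$ are dense in $\nu_p$, so $\nu_p\times\nu_p\subset Z_V$. Finally, a point of any leaf nearest to $p$ lies in $p+\nu_p=\nu_p$. Therefore $\nu_p$ is a section.
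\end{proof}

\begin{proof}[Proof of Theorem \ref{thom}]
Lemma \ref{pol}(a) and Proposition \ref{model} give (i)$\Rightarrow$(ii). On each C-L stratum in $\C^n$ the kernel of $Tk$ is $\LL$, so (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

Assume (iv), and suppose that the slice at some $q$ is not polar. Choose $x=[q]$ with $b(x)$ maximal, and let $Y$ be its stratum. The $(n-1)$-manifold $\C^n\cap k^{-1}(x)$ is a locally finite union of the submanifolds $B\cap k^{-1}(x)$, so one of them has dimension $n-1$. At a point $z$ of it, $\ker T_z(k|_B)=\LL_z$.

On the open pieces, whose union is dense, the kernel is also $\LL$. Thom's condition and equality of dimensions give $\LL_{z_i}\to\LL_z$ whenever $z_i\to z$ within these pieces. By \eqref{jump} and the choice of $x$, the slices at nearby points outside $Y$ are polar, so $\LL$ is continuous over those points. By density, $\LL_{z_i}\to\LL_z$ for every sequence $z_i\to z$ outside $k^{-1}(Y)$. For sequences inside $k^{-1}(Y)$ this follows from Proposition \ref{seams}. So $\LL$ is continuous at $z$, contradicting Lemma \ref{pol}(b).
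\end{proof}

\section{Example: the octonionic Hopf decomposition}

Let $Q=\mathbb O^2$. The leaves are the origin and the $7$-spheres centered at the origin in the octonionic lines. They are equidistant because the Hopf map $S^{15}\to S^8$ is a Riemannian submersion. The leaf space is homeomorphic to $\RR^9$, with strata $\{0\}$ and $\RR^9\setminus\{0\}$. Every unit horizontal covector has rank $9$. So $\C$ is a smooth contact manifold of dimension $17$, with C-L stratification
\[
\C=S^*(\RR^9\setminus\{0\})\ \sqcup\ S^8 .
\]
Rotation identifies $\C$ with $T^*S^8\times\RR$ and the Legendrian seam $S^8$ with the zero section.

For $p=(1,0)$ the space $\nu_p=\RR\times\mathbb O$ contains the leaf $\{0\}\times S^7$, so it is not a section. The symmetries of the Hopf fibration are transitive on $S^{15}$, so there is no section at all. By Theorem \ref{thom}, no stratification of $\C$ satisfies Thom's condition. The same reasoning applies to the scalar action of $S^1$ on $\mathbb C^2$, although its lift to $S^*\mathbb C^2$ is free.

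Finally, no neighborhood of the vertex of $X$ is homeomorphic, preserving strata, to an open subset of the orbit space of a proper action. Otherwise there would be a representation $V$ of a compact group $H$, with $V^H=0$ and a single orbit type $(L)$ on $\Sp(V)$, such that $\Sp(V)/H$ is a homotopy $8$-sphere. This quotient is the base of a principal bundle with group $K=N_H(L)/L$ and total space $\Sp(V^L)$. The homotopy sequence gives $\pi_i(K)=0$ for $i\le6$, so the compact Lie group $K$ is trivial. Then $\Sp(V)=H/L\times\Sp(V^L)$, which forces $H=L$ and contradicts $V^H=0$. Theorem \ref{main} therefore produces stratified bundles which do not arise from any proper action.

\end{document}
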